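\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rmin}{r_{\mathrm{min}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Matroid Intersection under Restricted Oracles:\\ More Matroids and Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

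\begin{document}
\maketitle

\begin{abstract}
Weighted matroid intersection is known to be tractable even if the two matroids can be queried only through the sum, or only through the minimum, of their rank functions. We study whether this extends to more matroids and to valuated matroids.

For any fixed number of matroids given by the minimum rank oracle, we solve the weighted problem in polynomial time whenever the intersection of their polytopes is integral. Integrality cannot be dropped: already for four partition matroids, optimizing over this intersection takes exponentially many oracle calls.

Our main result is that valuated matroid intersection is intractable under the sum oracle. Maximizing the sum of two real-valued \Mn-concave functions on $n$ elements takes $\Omega(2^{n/2})$ evaluations of the sum, although it takes polynomial time when the summands can be evaluated separately. We complement this with a polynomial-time approximation scheme, and show that an exponential dependence on the inverse of the error is unavoidable.
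\end{abstract}

\section{Introduction}

Classical matroid intersection algorithms query the two matroids one at a time. They thus rely on a decomposition of the problem that is not determined by its feasible solutions or its objective. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY} asked whether this extra information is needed, and solved the weighted problem using only the sum of the two rank functions. B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi~\cite{BBKOYY} considered the minimum of the two rank functions. They solved the unweighted problem and several weighted cases, and proved an exponential lower bound for polymatroids. Oki~\cite{Oki} recently solved the weighted problem for two arbitrary matroids under this oracle.

The motivation given in~\cite{BBKOYY} is polyhedral: the minimum rank function is the right-hand side of Edmonds' description of the common independent set polytope~\cite{Edmonds}. This observation is not specific to two matroids. For every $k$, the minimum of $k$ rank functions describes the intersection of the $k$ matroid polytopes, and one can optimize over this intersection in polynomial time if the matroids are given separately. Is the description alone the reason for Oki's theorem, or is some further property needed?

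A second question concerns nonlinear objectives. Murota~\cite{Murota96} extended weighted matroid intersection to the valuated matroids of Dress and Wenzel~\cite{DW}. In an equivalent form, the task is to maximize $f_1+f_2$, where $f_1$ and $f_2$ are \Mn-concave set functions, also known as gross substitutes valuations~\cite{FY}. The weight-splitting theorem and the polynomial-time algorithms carry over to this setting. The natural restricted oracle here is the \emph{sum oracle}, which just evaluates the objective $f_1+f_2$. It generalizes the rank sum oracle: for known weights $w$ and a large constant $C$, weighted matroid intersection is the case
\[
f_1(X)=w(X)-C\bigl(|X|-r_1(X)\bigr),\qquad f_2(X)=-C\bigl(|X|-r_2(X)\bigr).
\]
Besides this case, the sum suffices for a class of quadratic functions arising from valued constraint satisfaction, for which Hirai, Iwamasa, Murota, and \v{Z}ivn\'y~\cite{HIMZ} recover two summands in polynomial time. To our knowledge, neither an efficient algorithm nor a superpolynomial lower bound was known for general real-valued summands. (If the value $-\infty$ is allowed, the problem is hard for a trivial reason, since the effective domain can be a single hidden set.)

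\subsection*{Our results}
For the minimum rank oracle, the relevant property turns out to be integrality. For every fixed $k$, we give a polynomial-time algorithm that either finds a common independent set that is optimal over the intersection of the $k$ matroid polytopes, or detects that this intersection is not integral (Theorem~\ref{thm:integral}). For $k=2$, the second outcome never occurs. The proof builds on Oki's analysis of tangent cones~\cite{Oki}, whose key decomposition we extend to any number of matroids by a recursion.

Without integrality, the description of the polytope is of little use. For four partition matroids, both optimization and membership testing take exponentially many calls to the minimum rank oracle (Theorem~\ref{thm:four}). If $k-2$ is a prime power, the same holds for approximate optimization within any constant factor below $k-2$, whereas the greedy algorithm achieves the factor $k$. We do not settle the nonintegral case for $k=3$.

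For valuated matroid intersection, local search gives a $(1-\varepsilon)$-approximation with $n^{\mathrm{O}(1/\varepsilon)}$ calls to the sum oracle (Theorem~\ref{thm:ptas}). Our main theorem states that exact maximization needs $\Omega(2^{n/2})$ calls, and that $(1-\varepsilon)$-approximation needs $2^{\Omega(1/\varepsilon)}$ calls (Theorem~\ref{thm:main}). Thus, the rank sum theorem of~\cite{BKYY} has no valuated counterpart. In the language of discrete convex analysis~\cite{Murota03}, finite-valued M$^\natural_2$-convex set functions cannot be minimized efficiently from their values. The problem stays hard when the sum is given explicitly by a circuit (Corollary~\ref{cor:circuit}).

Oracle lower bounds for matroids commonly hide one exceptional set in a paving matroid~\cite{JK,Lovasz}, so that the matroid itself reveals almost nothing. Here the summands cannot both be uninformative, since separate access to them solves the problem. In our construction, each summand depends heavily on the hidden optimum, but the two dependencies cancel in the sum on all but two sets.

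\subsection*{Organization}
Section~\ref{sec:prelim} collects definitions and known results. Sections~\ref{sec:integral} and~\ref{sec:four} contain the algorithm and the lower bound for the minimum rank oracle. Sections~\ref{sec:ptas} and~\ref{sec:hard} do the same for the sum oracle. These four sections can be read independently.

\section{Preliminaries}\label{sec:prelim}
See~\cite{Schrijver} for background on matroids and polyhedra, and~\cite{Murota03} for discrete convex analysis. The ground set $E$ has $n$ elements. We write $\chi_X$ for the incidence vector of $X\subseteq E$, $x(X)$ for $\sum_{e\in X}x_e$, and $X\sd Y$ for the symmetric difference. We set $a^+=\max\{a,0\}$, and $[\Phi]$ is $1$ if the statement $\Phi$ holds and $0$ otherwise. Given $I\subseteq E$, a set is \textbf{$I$-elementary} if it is a singleton, or a pair with exactly one element in $I$.

For matroids $\bM_i=(E,\cI_i)$ with rank functions $r_i$ $(i=1,\dots,k)$, the \textbf{minimum rank oracle} returns $\rmin(X)=\min_i r_i(X)$. By~\cite{Edmonds}, the intersection of their independent set polytopes is
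\[
P=\{\,x\in\R^E_{\ge0}\mid x(X)\le\rmin(X)\ \ (X\subseteq E)\,\}.
\]
Its integer points are the incidence vectors of the common independent sets, that is, of the sets $I$ with $\rmin(I)=|I|$. We call $P$ \textbf{integral} if all its vertices are integer points.

\begin{definition}
A function $g\colon2^E\to\R$ is \textbf{\Mn-concave} if, for all $X,Y\subseteq E$ and $e\in X\setminus Y$, there is a set $A$, equal to $\{e\}$ or to $\{e,e'\}$ for some $e'\in Y\setminus X$, such that
\[
g(X)+g(Y)\le g(X\sd A)+g(Y\sd A).
\]
For two such functions $f_1$ and $f_2$, the \textbf{sum oracle} returns $f(X)=f_1(X)+f_2(X)$.
\end{definition}

\Mn-concavity is preserved under adding a modular function, and under restriction to the sets lying between two fixed sets. Given an edge-weighted bipartite graph with $E$ as one side, its \textbf{assignment valuation} maps $X\subseteq E$ to the maximum weight of a matching that covers no element of $E\setminus X$. Assignment valuations are \Mn-concave~\cite{LLN,FY}.

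We use the weight-splitting theorem for \Mn-concave functions and a version of Murota's upper-bound lemma.

\begin{theorem}[{Murota~\cite{Murota96}, \cite[Theorem~8.17]{Murota03}}]\label{thm:split}
Let $g_1,g_2\colon2^E\to\R$ be \Mn-concave. If $I$ maximizes $g_1+g_2$, then there is $\pi\in\R^E$ such that $I$ maximizes both $g_1(X)-\pi(X)$ and $g_2(X)+\pi(X)$.
\end{theorem}

\begin{lemma}[cf.~\cite{Murota96}]\label{lem:upper}
Let $g$ be \Mn-concave and $I,O\subseteq E$. There is a partition $\cP$ of $I\sd O$ into $I$-elementary sets such that $g(O)-g(I)\le\sum_{A\in\cP}\bigl(g(I\sd A)-g(I)\bigr)$.
\end{lemma}

\begin{proof}
If $O\ne I$, the definition gives an $I$-elementary set $A\subseteq I\sd O$ with
\[
g(O)-g(I)\le\bigl(g(I\sd A)-g(I)\bigr)+\bigl(g(O\sd A)-g(I)\bigr).
\]
Apply induction on $|I\sd O|$ to the last term.
\end{proof}

Our lower bounds apply to randomized algorithms that succeed with probability at least $2/3$ on every instance, and they concern the worst-case number of oracle calls. We use Hoeffding's inequality~\cite{Hoeffding}: a sum of at most $s$ independent $[0,1]$-valued random variables exceeds its mean by at least $t>0$ with probability at most $\exp(-2t^2/s)$, and the same bound holds for the lower tail.

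\section{Integral Intersections of $k$ Matroids}\label{sec:integral}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:integral}
There is a deterministic algorithm that, given $k$, the minimum rank oracle of $k$ matroids, and $w\in\Z^E$, either returns a common independent set $I$ such that $\chi_I$ maximizes $w^\top x$ over $P$, or correctly reports that $P$ is not integral. Its running time is polynomial in $n^k$ and the encoding length of $w$.
\end{theorem}

Examples with integral $P$ include any two matroids~\cite{Edmonds}, and $b$-matchings in a $k$-partite hypergraph whose incidence matrix is totally unimodular.

\subsection{Optimizing over Tight Sets}
Fix a common independent set $I$. The rank constraints that are tight at $\chi_I$ correspond to the members of
\[
\cS=\{\,Z\subseteq E\mid\rmin(I\sd Z)=|I\setminus Z|\,\}.
\]
Membership in $\cS$ is decided by one oracle call. For a family $\cE$ of $I$-elementary sets, call $Z\subseteq E$ \textbf{$\cE$-stable} if it includes no member of $\cE$. The exchanges available in $\bM_i$ form the family
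\[
\cE_i=\{\,\{x\}\mid x\notin I,\ I+x\in\cI_i\,\}\cup\{\,\{x,y\}\mid x\notin I,\ y\in I,\ I+x-y\in\cI_i\,\}.
\]

\begin{lemma}[cf.~\cite{Oki}]\label{lem:tight}
A set belongs to $\cS$ if and only if it is $\cE_i$-stable for some $i$.
\end{lemma}

\begin{proof}
The set $I\setminus Z$ is an independent subset of $I\sd Z$, so $r_i(I\sd Z)\ge|I\setminus Z|$. The inequality is strict if and only if $(I\setminus Z)+x\in\cI_i$ for some $x\in Z\setminus I$. For a given $x$, this means that either $I+x\in\cI_i$, or the unique circuit in $I+x$ contains some $y\in Z\cap I$. Hence, the inequality is strict exactly when $Z$ includes a member of $\cE_i$.
\end{proof}

The families $\cE_i$ are unknown, and already for $k=2$ it is NP-hard to find an exchangeability graph that agrees with the local oracle answers~\cite{BBKOYY}. For $k=2$, Oki~\cite{Oki} instead covers $\cS$ by polynomially many computable families of stable sets. The next definition achieves this for every $k$.

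\begin{definition}
A set $A\subseteq E$ is \textbf{$0$-good} if $A\notin\cS$. For $j\ge1$, let $\cE_A^j$ be the family of $I$-elementary sets $B$ such that $A\cup B$ is $(j-1)$-good. The set $A$ is \textbf{$j$-good} if $A\notin\cS$, or if every $\cE_A^j$-stable superset of $A$ belongs to $\cS$.
\end{definition}

This definition refers only to $\cS$. The hidden families are used only in its analysis.

\begin{lemma}\label{lem:good}
The following statements hold.
\begin{enumerate}[\rm (a)]
\item If $A$ is $\cE_i$-stable for at most $j$ indices $i$, then $A$ is $j$-good.
\item For every $Z\in\cS$, there are $j\in\{1,\dots,k\}$ and a $j$-good set $A\subseteq Z$ such that $A\in\cS$, $|A|\le2(k-j)$, and $Z$ is $\cE_A^j$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $j$. If $A$ is not $\cE_i$-stable for any $i$, then $A\notin\cS$ by Lemma~\ref{lem:tight}; this covers $j=0$. Otherwise, choose $i$ such that $A$ is $\cE_i$-stable. For every $B\in\cE_i$, the set $A\cup B$ is stable for at most $j-1$ of the families $\cE_1,\dots,\cE_k$, so it is $(j-1)$-good. Thus, $\cE_i\subseteq\cE_A^j$. Every $\cE_A^j$-stable set is therefore $\cE_i$-stable and belongs to $\cS$.

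(b) Take the smallest $j\ge0$ such that $Z$ includes a $j$-good set $A$ with $|A|\le2(k-j)$. Such a $j\le k$ exists, because $\emptyset$ is $k$-good by (a). By Lemma~\ref{lem:tight}, $\cS$ is closed under taking subsets, so $A\in\cS$ and $j\ge1$. If $Z$ included some $B\in\cE_A^j$, then $A\cup B$ would contradict the choice of $j$.
\end{proof}

\begin{lemma}\label{lem:maxtight}
Given a rational vector $h\in\R_{\ge0}^E$, a set $Z\in\cS$ maximizing $h(Z)$ can be found with $n^{\mathrm{O}(k)}$ operations and oracle calls.
\end{lemma}

\begin{proof}
For $j=0,1,\dots,k$ in turn, we determine the $j$-good sets $A$ with $|A|\le2(k-j)$. For $j=0$, this takes one oracle call per set. For $j\ge1$, the family $\cE_A^j$ is known from the previous round. By Lemma~\ref{lem:tight}, every set outside $\cS$ has a subset of size at most $2k$ that is outside $\cS$. Hence, a set $A\in\cS$ is $j$-good if and only if every $\cE_A^j$-stable set of the form $A\cup D$ with $|D|\le2k$ belongs to $\cS$. We check this by enumeration.

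Next, for every $j\ge1$ and every $j$-good set $A\in\cS$ found above, we compute a maximum-weight $\cE_A^j$-stable superset of $A$, provided that $A$ itself is $\cE_A^j$-stable. After removing $A$ and all elements $e$ for which $A+e$ is not stable, this is a maximum-weight stable set problem in a bipartite graph, solvable by a minimum cut computation. All the resulting sets belong to $\cS$ by the definition of goodness, and the heaviest one is optimal by Lemma~\ref{lem:good}(b).
\end{proof}

\subsection{Augmentation}
The rest is the standard passage from tight constraints to augmentation and then to optimization for $0/1$ polytopes (cf.~\cite{ERV,SWZ}). The cone of feasible directions of $P$ at $\chi_I$ is
\[
K_I=\{\,d\in\R^E\mid d_e\ge0\ (e\notin I),\ \ d_e\le0\ (e\in I),\ \ d(I\sd Z)\le0\ (Z\in\cS)\,\}.
\]
Let $Q_I=\{\,d\in K_I\mid d(E\setminus I)-d(I)=1\,\}$. This is a polytope, and its vertices are the normalized directions of the edges of $P$ at the vertex $\chi_I$.

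\begin{algo}[{\textsc{Augment}$[w,I]$}]\label{alg:aug}\leavevmode
\begin{enumerate}
\item Find a vertex $d$ of $Q_I$ maximizing $w^\top d$. If $Q_I=\emptyset$ or $w^\top d\le0$, report that $\chi_I$ is optimal over $P$.
\item Otherwise, let $J=I\sd\{\,e\mid d_e\ne0\,\}$. If $\rmin(J)=|J|$ and $w(J)>w(I)$, return $J$.
\item Otherwise, report that $P$ is not integral.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:aug}
Algorithm~\ref{alg:aug} is correct, and runs in time polynomial in $n^k$ and the encoding length of $w$.
\end{lemma}

\begin{proof}
If $d$ satisfies the sign constraints of $K_I$, then $d(I\sd Z)=d(I)+\sum_{e\in Z}|d_e|$. Hence, Lemma~\ref{lem:maxtight} solves the separation problem for $Q_I$. All the constraints have coefficients in $\{0,\pm1\}$, so the ellipsoid method~\cite[Chapter~6]{GLS} finds an optimal vertex or detects emptiness within the stated time.

The report in Step~1 is correct because $P\subseteq\chi_I+K_I$. Suppose that $P$ is integral and $w^\top d>0$. The edge in direction $d$ ends at $\chi_{J'}$ for some common independent set $J'$. As $\chi_{J'}-\chi_I$ is a positive multiple of $d$, we have $J'=J$ and $w(J)>w(I)$. Thus, Step~3 is not reached.
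\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Put $w^{(t)}=\lfloor w/2^t\rfloor$, and take the smallest $L\ge0$ with $2^L>\max_e|w_e|$. Then $w^{(L)}\le0$, so $I=\emptyset$ is optimal over $P$ for $w^{(L)}$. For $t=L-1,\dots,0$, apply Algorithm~\ref{alg:aug} with $w^{(t)}$ repeatedly, replacing $I$ by the returned set, until optimality is reported. Stop altogether if $P$ is reported not to be integral.

Since $w^{(t)}-2w^{(t+1)}\in\{0,1\}^E$, each phase starts with a set whose $w^{(t)}$-weight is within $n$ of the optimum over $P$. Each augmentation gains at least $1$, so a phase has at most $n$ augmentations. The theorem now follows from Lemma~\ref{lem:aug}.
\end{proof}

\section{Four Matroids are Hard under Minimum Rank Oracle}\label{sec:four}
Every inclusion-wise maximal common independent set $I$ satisfies $x(E)\le k|I|$ for all $x\in P$, since the $k$ closures of $I$ cover $E$. We show that the minimum rank oracle does not allow a much better approximation, even by fractional points.

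The proof hides a random set of low rank, as in~\cite{GHIM,SF}, behind matroids obtained from affine planes. The latter form a classical integrality gap example for hypergraph matching (cf.~\cite{Furedi}).

\begin{theorem}\label{thm:four}
Fix a prime power $q$, an integer $k\ge q+2$, and a real number $\alpha$ with $1\le\alpha<q$. Each of the following tasks needs $2^{\Omega(n)}$ calls to the minimum rank oracle of $k$ partition matroids:
\begin{enumerate}[\rm (a)]
\item finding $y\in P$ with $y(E)\ge\frac1\alpha\max\{\,x(E)\mid x\in P\,\}$;
\item deciding whether $\frac1q\chi_E\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ consist of the points of $m$ disjoint affine planes of order $q$, so that $n=q^2m$. Number the parallel classes of each plane by $1,\dots,q+1$. For $i\le q+1$, a set is independent in $\bM_i$ if it has at most one point on each line of class $i$. In the \emph{base instance}, the remaining matroids are free. Let $g$ be its minimum rank function. Each line has $q$ points, so $\frac1q\chi_E$ is feasible for the base instance and has value $qm$.

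Add the points of a set $X$ one by one. The first point from a plane raises $\sum_{i\le q+1}r_i$ by $q+1$. Each later point from that plane shares a line with the first one, and so raises the sum by at most $q$. Consequently,
\begin{equation}\label{eq:avg}
g(X)\le\frac1{q+1}\sum_{i=1}^{q+1}r_i(X)\le\frac{q|X|+m}{q+1}.
\end{equation}

Define
\[
\eta=\frac{q/\alpha-1}{3},\qquad t=\frac{\eta m}{q+1},\qquad\beta=\left\lceil\frac m{q+1}+t\right\rceil,\qquad\theta=\exp(-2t^2/n).
\]
Then $\theta=2^{-\Omega(n)}$, and we take $m$ large enough that $t\ge1$. Let $T$ contain each element independently with probability $1/(q+1)$. The \emph{modified instance} replaces the free matroid $\bM_k$ by the partition matroid whose only constraint is $|X\cap T|\le\beta$. Its rank function is $\min\{|X|,\,|X\setminus T|+\beta\}$.

For a fixed set $X$, Hoeffding's inequality gives $|X\setminus T|\ge q|X|/(q+1)-t$ with probability at least $1-\theta$. In that case, \eqref{eq:avg} shows that the new rank of $X$ is at least $g(X)$, so the two instances answer the query $X$ identically. Similarly, for a fixed $y\in[0,1]^E$ with $y(E)\ge qm/\alpha=(1+3\eta)m$, we have
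\[
y(T)\ge\frac{y(E)}{q+1}-t\ge\frac m{q+1}+2t>\beta
\]
with probability at least $1-\theta$. In that case, $y$ is infeasible for the modified instance.

Consider an algorithm for (a) that makes at most $Q$ calls. Its run on the base instance is independent of $T$, and outputs such a vector $y$ with probability at least $2/3$. With probability at least $2/3-(Q+1)\theta$, the same random choices produce the same run on the modified instance and an output that is infeasible there. The failure probability is at most $1/3$, so $Q+1\ge1/(3\theta)$. The same argument with $y=\frac1q\chi_E$ proves (b).
\end{proof}

\begin{remark}
Taking $q=2$ shows that deciding whether $\rmin(X)-|X|/2$ is nonnegative for all $X$ takes exponentially many evaluations for four matroids. The construction does not apply to three matroids.
\end{remark}

\section{Approximate Valuated Matroid Intersection via Local Search}\label{sec:ptas}
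In this section, $f=f_1+f_2$ is a sum of two \Mn-concave functions, normalized so that $f(\emptyset)=0$, and $\OPT$ is its maximum value.

\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1)$, a set $I$ with $f(I)\ge(1-\varepsilon)\OPT$ can be found with $n^{\mathrm{O}(1/\varepsilon)}$ operations and calls to the sum oracle.
\end{theorem}

We cut long alternating paths into short pieces, as Lee, Sviridenko, and Vondr\'ak~\cite{LSV} do for matroid constraints. Theorem~\ref{thm:split} takes care of the short pieces.

\begin{lemma}\label{lem:local}
Let $\ell$ be a positive integer, $I\subseteq E$, and $\gamma=\max\{\,f(I\sd Z)-f(I)\mid|Z|\le4\ell+1\,\}$. Then
\[
\OPT\le\left(1+\frac1\ell\right)f(I)+2n\gamma.
\]
\end{lemma}

\begin{proof}
Note that $\gamma\ge0$. Put $g_i(A)=f_i(I\sd A)-f_i(I)$. The \emph{gain} of a pair $(\cP_1,\cP_2)$ of set families is $\sum_{A\in\cP_1}g_1(A)+\sum_{A\in\cP_2}g_2(A)$.

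\begin{claim}\label{cl:short}
If $|Z|\le4\ell+1$, then every pair of partitions of $Z$ has gain at most $\gamma|Z|$.
\end{claim}

\begin{proof}
On the sets $X$ with $I\setminus Z\subseteq X\subseteq I\cup Z$, the functions $f_1(X)-\gamma|X\sd I|$ and $f_2(X)$ are \Mn-concave, and $I$ maximizes their sum. Apply Theorem~\ref{thm:split}, and change the signs of the resulting vector on $Z\cap I$. This gives $\pi\in\R^Z$ with $g_1(A)\le\gamma|A|+\pi(A)$ and $g_2(A)\le-\pi(A)$ for all $A\subseteq Z$. Summing over the two partitions proves the claim.
\end{proof}

For $y\in I$, let $\mu(y)=f(I)-f(I-y)+\gamma$, which is nonnegative. Applying Lemma~\ref{lem:upper} to $f_1$ and $f_2$ with $O=\emptyset$ gives $\mu(I)\le f(I)+n\gamma$.

Now let $O$ maximize $f$. By Lemma~\ref{lem:upper}, there is a pair $(\cP_1,\cP_2)$ of partitions of $I\sd O$ into $I$-elementary sets whose gain is at least $\OPT-f(I)$. Their two-element members form a bipartite multigraph on $I\sd O$ whose components are paths and cycles. In each component with at least $2\ell$ vertices in $I$, number these vertices consecutively along the component, and choose a residue class modulo $\ell$ of minimum $\mu$-weight. Let $Y$ be the union of the chosen classes. Then $\mu(Y)\le\mu(I)/\ell$.

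Split each $y\in Y$ into two copies $y^1$ and $y^2$, where $y^i$ takes the place of $y$ in $\cP_i$ and forms a new singleton in $\cP_{3-i}$. Evaluating each copy as $y$, this lowers the gain by $f(I)-f(I-y)=\mu(y)-\gamma$. Every resulting component has at most $2\ell$ vertices from $I$, counting copies, and thus at most $4\ell+1$ vertices. No component contains both copies of an element, since a cycle is split at two or more vertices if it is split at all. Applying Claim~\ref{cl:short} to each component, we obtain
\[
\OPT-f(I)-\mu(Y)+\gamma|Y|\le\gamma(n+|Y|).
\]
Hence, $\OPT-f(I)\le n\gamma+(f(I)+n\gamma)/\ell$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $\ell=\lceil2/\varepsilon\rceil$. Starting from $I=\emptyset$, repeatedly replace $I$ by a best set $I\sd Z$ with $|Z|\le4\ell+1$. The quantity $\Delta=\OPT-(1+1/\ell)f(I)$ is initially $\OPT\ge0$. In each step it drops by at least $\gamma$, and $\gamma\ge\Delta/(2n)$ by Lemma~\ref{lem:local}. After $\lceil2n\ln\ell\rceil$ steps we have $\Delta\le\OPT/\ell$, so $f(I)\ge\frac{\ell-1}{\ell+1}\OPT\ge(1-\varepsilon)\OPT$.
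\end{proof}

\section{Valuated Matroid Intersection is Hard under Sum Oracle}\label{sec:hard}
We now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a sum of two real-valued \Mn-concave functions with $f(\emptyset)=0$, given by the sum oracle.
\begin{enumerate}[\rm (a)]
\item For even $n\ge4$, finding a maximizer of $f$ needs $\Omega(2^{n/2})$ oracle calls.
\item For $0<\varepsilon\le1/72$, finding a set $X$ with $f(X)\ge(1-\varepsilon)\max f$ needs $2^{\Omega(1/\varepsilon)}$ oracle calls, on instances with $n=\mathrm{O}(1/\varepsilon)$.
\end{enumerate}
Both bounds hold for functions $f=(v_1-p)+v_2$, where $p$ is a known modular function, and $v_1$ and $v_2$ are assignment valuations on the same known graph with positive integer edge weights at most $2n$.
\end{theorem}

\subsection{Construction}
Let $m\ge2$, $n=2m$, and $K=3m$. Partition $E$ into pairs $E_1,\dots,E_m$. A \textbf{transversal} is a set containing exactly one element of each pair, so its complement is also a transversal. Let $V=\{1,\dots,m\}$ be a set of \textbf{slots}, arranged cyclically so that $m+1$ means $1$ and $0$ means $m$.

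For a transversal $T$ and an integer $d$ with $0\le d\le2m$, join each $e\in E_i$
\begin{itemize}
\item to slot $i$ by an edge of weight $K$, and
\item to slot $i+1$ by a \textbf{forward edge} of weight $K+[e\in T]-d\,[i=m]$.
\end{itemize}
Let $v_{T,d}$ be the assignment valuation of this graph. Its edge weights lie between $m$ and $3m+1$. Define $p(e)=K-2i$ for $e\in E_i$. For $\delta\in\{0,1,\dots,m\}$, our instance is
\[
f_{T,\delta}=(v_{T,\,m-\delta}-p)+v_{E\setminus T,\,m+\delta}.
\]

The idea is that, for almost every query, both valuations have optimal matchings that use forward edges from the same pairs. One valuation rewards the elements of $T$ and the other rewards the elements outside $T$, so the total reward does not depend on $T$. An exception arises only if the query contains enough of $T$ to outweigh the penalty $m-\delta$ for going around the cycle.

\subsection{Cancellation}
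Fix $X\subseteq E$. Let $n_i=|X\cap E_i|$ and $N=\{\,i\in V\mid n_i\ge1\,\}$. For a transversal $T$, let
\[
H_T=\{\,i\in V\mid X\cap T\cap E_i\ne\emptyset\,\}.
\]
For a matching that uses only elements of $X$, let $S\subseteq N$ be the set of indices $i$ for which it has a forward edge from $E_i$. Slot $i$ is covered by a forward edge exactly when $i-1\in S$. Otherwise, it can be covered if and only if $X\cap E_i$ has an element left over, that is, $n_i>[i\in S]$. The best matching with a given $S$ therefore leaves
\[
u(S)=\sum_{i\in V}\bigl[\,i-1\notin S\text{ and }n_i=[i\in S]\,\bigr]
\]
slots uncovered, and it uses an element of $T$ on each forward edge where it can. Hence,
\begin{equation}\label{eq:max}
v_{T,d}(X)=\max_{S\subseteq N}\bigl\{K(m-u(S))+|S\cap H_T|-d\,[m\in S]\bigr\}.
\end{equation}

The $i$th term of $u(S)$ equals $[i-1\notin S]$ if $n_i=0$, equals $[i-1\notin S\text{ and }i\in S]$ if $n_i=1$, and vanishes if $n_i=2$. Each of these is submodular in $S$. Thus, the family $\cL$ of minimizers of $u$ over the subsets of $N$ is closed under union.

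\begin{definition}
Let $S^*$ be the largest member of $\cL$. If some member of $\cL$ avoids $m$, let $S_X$ be the largest such member; otherwise, let $S_X=S^*$. Put $R_X=S^*\setminus S_X$, and define
\begin{equation}\label{eq:G}
G(X)=2K(m-u(S_X))+\sum_{i\in S_X}n_i-2m\,[m\in S_X]-p(X).
\end{equation}
\end{definition}

The sets $S_X$ and $R_X$ and the value $G(X)$ depend only on $n_1,\dots,n_m$. In particular, they do not depend on $T$.

\begin{lemma}\label{lem:cancel}
For every transversal $T$, every $\delta\in\{0,\dots,m\}$, and every $X\subseteq E$,
\[
f_{T,\delta}(X)=G(X)+\bigl(|R_X\cap H_T|-m+\delta\bigr)^+.
\]
In particular, $f_{T,0}=G$ for every $T$.
\end{lemma}

\begin{proof}
In~\eqref{eq:max}, the quantity $|S\cap H_T|-d\,[m\in S]$ lies between $-2m$ and $m$. As $K=3m$, the maximum is attained in $\cL$. Among the members of $\cL$ that avoid $m$, the largest one is best, and the same holds among those that contain $m$. So the maximum is attained at $S_X$ or at $S^*$. If these two sets differ, then $m\in R_X$, and passing from $S_X$ to $S^*$ changes the value by $|R_X\cap H_T|-d$. Whether or not they differ, we obtain
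\[
v_{T,d}(X)=K(m-u(S_X))+|S_X\cap H_T|-d\,[m\in S_X]+\bigl(|R_X\cap H_T|-d\bigr)^+.
\]
Add this identity for $(T,m-\delta)$ and for $(E\setminus T,m+\delta)$. In the second one, the last term vanishes because $|R_X|\le m$. Since $[i\in H_T]+[i\in H_{E\setminus T}]=n_i$ for every $i$, the lemma follows.
\end{proof}

The next two lemmas locate the exceptional sets and bound $G$. Let $\Gamma=4m^2+m$.

\begin{lemma}\label{lem:R}
For every $X$ and every $i\in R_X\setminus\{m\}$, we have $n_i=1$. Moreover, if $T\subseteq X\subseteq T\cup E_m$ for a transversal $T$, then $S_X=\emptyset$, $u(S_X)=0$, and $R_X=H_T=V$.
\end{lemma}

\begin{proof}
If $n_i=2$, then adding $i$ to a set $S$ does not increase $u(S)$. If also $i\ne m$, the maximality of $S_X$ gives $i\in S_X$. As $R_X\subseteq N\setminus S_X$, the first statement follows.

In the second statement, $H_T=V$ and $u(\emptyset)=u(V)=0$, so $S^*=V$. If $S$ is nonempty and avoids $m$, then its smallest element $i$ satisfies $n_i=1$ and $i-1\notin S$, so $u(S)>0$. Hence, $S_X=\emptyset$.
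\end{proof}

\begin{lemma}\label{lem:plateau}
We have $G(X)\le\Gamma-m(|X|-m)^+$ for every $X$, and $G(X)=\Gamma$ if $X$ is a transversal.
\end{lemma}

\begin{proof}
Take a matching that uses only elements of $X$, has its forward edges exactly at the pairs indexed by $S_X$, and covers $m-u(S_X)$ slots. Give each edge between $E_i$ and a slot $j\in\{1,\dots,m\}$ the new weight $2K+2(j-i)$. This is $2K$ for a non-forward edge, and $2K+2-2m\,[i=m]$ for a forward edge. Since $n_i\le2$, the first three terms of~\eqref{eq:G} sum to at most the new weight of the matching.

Now subtract $p(X)$. An element matched to slot $j$ contributes $2K+2(j-i)-(K-2i)=K+2j>0$. An unmatched element of $X$ contributes at most $-m$, and there are at least $(|X|-m)^+$ such elements. The bound follows from $\sum_{j=1}^m(K+2j)=\Gamma$.

For a transversal $X$, Lemma~\ref{lem:R} gives $G(X)=2Km-\sum_{i=1}^m(K-2i)=\Gamma$.
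\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a transversal $T$ uniformly at random. Consider an algorithm that makes at most $Q$ calls, fix its random choices, and run it on $G$, which is a valid instance by Lemma~\ref{lem:cancel}. Its queries and its output in this run do not depend on $T$. If $f_{T,\delta}$ agrees with $G$ on all these queries, then the run on $f_{T,\delta}$ is the same.

(a) Let $\delta=1$. The last term in Lemma~\ref{lem:cancel} is positive exactly when $R_X=H_T=V$. By Lemma~\ref{lem:R}, this gives
\begin{equation}\label{eq:needle}
f_{T,1}(X)=G(X)+[\,T\subseteq X\subseteq T\cup E_m\,].
\end{equation}
By Lemma~\ref{lem:plateau}, $T$ is the unique maximizer of $f_{T,1}$, with value $\Gamma+1$. A fixed query distinguishes $f_{T,1}$ from $G$ for at most two of the $2^m$ transversals $T$, and a fixed output is correct for at most one. The success probability is thus at most $(2Q+1)2^{-m}$, which forces $Q=\Omega(2^{n/2})$.

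(b) Let $m=4\lfloor1/(72\varepsilon)\rfloor\ge4$ and $\delta=m/4$. By Lemmas~\ref{lem:cancel}--\ref{lem:plateau}, $f_{T,\delta}(T)=\Gamma+\delta$. Since $\varepsilon\le1/(18m)$, we have
\[
\varepsilon(\Gamma+\delta)\le\frac{16m+5}{72}<\frac m4=\delta.
\]
Hence, a successful output has value greater than $\Gamma$, and so $f_{T,\delta}$ differs from $G$ on it.

Fix a set $X$. If $f_{T,\delta}(X)\ne G(X)$, then $|R_X\cap H_T|\ge3m/4+1$, so at least $3m/4$ indices of $R_X\setminus\{m\}$ belong to $H_T$. By Lemma~\ref{lem:R}, the indices of $R_X\setminus\{m\}$ belong to $H_T$ independently, each with probability $1/2$. By Hoeffding's inequality, the event has probability at most $\exp(-2(m/4)^2/m)=e^{-m/8}$. Applying this to the queries and the output, the success probability is at most $(Q+1)e^{-m/8}$. As $m\ge1/(36\varepsilon)$, we conclude that $Q=2^{\Omega(1/\varepsilon)}$.
\end{proof}

The hardness does not depend on the oracle model.

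\begin{corollary}\label{cor:circuit}
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm maximizes an integer-valued set function that is given by a Boolean circuit and is promised to be a sum of two \Mn-concave functions.
\end{corollary}

\begin{proof}
Let $\varphi$ be a Boolean formula in $m\ge2$ variables with at most one satisfying assignment, and identify assignments with transversals. Set $f(X)=G(X)+1$ if $T\subseteq X\subseteq T\cup E_m$ for a satisfying transversal $T$, and $f(X)=G(X)$ otherwise. For each $X$, at most two transversals need to be checked. Also, $G$ can be evaluated by two maximum-weight matching computations, since $G=f_{T_0,0}$ for any fixed transversal $T_0$. A circuit for $f$ can therefore be built in polynomial time.

If $\varphi$ is unsatisfiable, then $f=G$. If $T$ satisfies $\varphi$, then $f=f_{T,1}$ by~\eqref{eq:needle}, and $T$ is its unique maximizer. The promise holds in both cases, and a maximizer decides whether $\varphi$ is satisfiable. By Valiant and Vazirani~\cite{VV}, deciding this in polynomial time for such formulas implies $\mathrm{NP}=\mathrm{RP}$.
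\end{proof}

\begin{remark}
Even certifying optimality takes exponentially many values of the sum. By~\eqref{eq:needle}, any collection of fewer than $2^{m-1}$ values of $G$ is consistent with some $f_{T,1}$, whose maximum is larger.
\end{remark}

\begin{remark}
The restrictions of the two summands to the $m$-element sets are valuated matroids in the original sense of~\cite{DW}, and $T$ remains the unique maximizer of their sum for $\delta=1$. Theorem~\ref{thm:main}(a) therefore also holds for two valuations of the uniform matroid, where every $m$-element set is a common base.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBKOYY} M.~B\'ar\'asz, K.~B\'erczi, T.~Kir\'aly, T.~Oki, Y.~Yamaguchi, and Y.~Yokoi. Matroid intersection under minimum rank oracle. arXiv:2407.03229, 2024.
\bibitem{BKYY} K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi. Matroid intersection under restricted oracles. \emph{SIAM Journal on Discrete Mathematics}, 37, 2023.
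\bibitem{DW} A.~W.~M. Dress and W.~Wenzel. Valuated matroids. \emph{Advances in Mathematics}, 93, 1992.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{ERV} F.~Eisenbrand, G.~Rinaldi, and P.~Ventura. Primal separation for 0/1 polytopes. \emph{Mathematical Programming}, 95, 2003.
\bibitem{FY} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28, 2003.
\bibitem{Furedi} Z.~F\"uredi. Maximum degree and fractional matchings in uniform hypergraphs. \emph{Combinatorica}, 1, 1981.
\bibitem{GHIM} M.~X. Goemans, N.~J.~A. Harvey, S.~Iwata, and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{Proceedings of SODA}, 2009.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
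\bibitem{HIMZ} H.~Hirai, Y.~Iwamasa, K.~Murota, and S.~\v{Z}ivn\'y. A tractable class of binary VCSPs via M-convex intersection. \emph{ACM Transactions on Algorithms}, 15, 2019.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.
\bibitem{JK} P.~M. Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM Journal on Computing}, 11, 1982.
\bibitem{LSV} J.~Lee, M.~Sviridenko, and J.~Vondr\'ak. Submodular maximization over multiple matroids via generalized exchange properties. \emph{Mathematics of Operations Research}, 35, 2010.
\bibitem{LLN} B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55, 2006.
\bibitem{Lovasz} L.~Lov\'asz. The matroid matching problem. In \emph{Algebraic Methods in Graph Theory}. North-Holland, 1981.
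\bibitem{Murota96} K.~Murota. Valuated matroid intersection I: Optimality criteria; II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9, 1996.
\bibitem{Murota03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Oki} T.~Oki. Weighted matroid intersection under minimum rank oracle. arXiv:2611.10701, 2026.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SWZ} A.~S. Schulz, R.~Weismantel, and G.~M. Ziegler. 0/1-integer programming: Optimization and augmentation are equivalent. In \emph{Proceedings of ESA}, 1995.
\bibitem{SF} Z.~Svitkina and L.~Fleischer. Submodular approximation: Sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing}, 40, 2011.
\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.
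\end{thebibliography}

\end{document}
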